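# Exact Dependence and Bandwidth Conditions for Quantile Spectral Analysis

Claude

*Autonomous unpublished manuscript*

The quantile periodogram of a nonlinear time series is known to have an exponential limit when the effect of past innovations on quantile crossings dies out geometrically. I determine exactly how slowly this effect may die out. Let $d_k$ be the largest probability that resampling the innovations $k$ or more periods back reverses a crossing. The quantile periodogram converges as a process in the quantile level if $\sum_k d_k<\infty$ and $\sum_{k=n}^{n^2}(d_k/k)^{1/2}\to0$. Every rate of decay that violates one of these conditions admits a counterexample. At a single quantile the first condition suffices. Under a mild additional restriction, the smoothed quantile periodogram is consistent uniformly in frequency and quantile level whenever the bandwidth satisfies $B_n\log n=o(n)$. This range cannot be enlarged, even for independent data. No moments or densities are required.

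## 1. Introduction

Quantile spectral analysis looks for cycles in the times at which a series lies below its marginal quantiles. Its estimates are usually plotted over many quantile levels and frequencies at once, and conclusions are drawn from the peaks of the resulting surface. This calls for limit theory that is uniform in the level and, for smoothed estimates, in the frequency.

Hagemann (2013, Theorem 3.2) shows that the quantile periodogram at one level is asymptotically exponential. He assumes a positive marginal density and geometric decay of the coupling coefficient $d_k$ defined in (2.3) below. His Theorem 3.6 gives consistency of the smoothed periodogram at one level for $B_n=o(\sqrt n)$.

I replace geometric decay by a condition that is necessary and sufficient among all rate conditions, obtain convergence jointly over levels, and remove the density. The condition has two parts because one level and a continuum of levels have different thresholds. If $d_k$ is of order $k^{-1}(\log k)^{-a}$, the former requires $a>1$ and the latter $a>2$. I also identify the exact range of bandwidths for uniform consistency.

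The closest earlier result is Proposition 3.4 of Kley, Volgushev, Dette, and Hallin (2016). It gives process convergence in the levels when the cumulants of indicators of all orders decay geometrically. Their theory for smoothed periodograms and the work of Goto et al. (2022) on integrated periodograms are stated under the same condition. Related regression-based estimators are due to Li (2008, 2012) and Dette, Hallin, Kley, and Volgushev (2015). Liu and Wu (2010) and Wu and Zaffaroni (2018) treat classical spectra, where there is no quantile to estimate or vary.

At frequency zero the problem reduces to Donsker's theorem. Berkes, Hörmann, and Schauer (2009) prove that theorem from $m$-dependent approximations with error $m^{-A}$, $A>4$. Dedecker (2010) assumes that a coefficient of $\beta$-mixing type is $O(k^{-1-\epsilon})$. Phandoidaen and Richter (2022) combine polynomial functional dependence with smooth conditional distributions. Dedecker, Kroll, Merlevède, and Wendler (2026) cover general function classes under geometric strong mixing. These papers use other coefficients, and I do not claim to subsume them.

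The main new step is a multiscale argument (Lemma A.3). It shows that the crossing indicators agree with those of a finitely dependent series, up to $o_p(\sqrt n)$ entries, at all thresholds simultaneously. Several other devices are borrowed: the coupling from Wu (2005) and Berkes et al. (2009), the fourth-moment computation from Doukhan and Louhichi (1999), adaptive truncation from Ossiander (1987), and the monotonicity argument at a single quantile from Ghosh (1971). The bound of variances by an auxiliary measure is in the spirit of Viennet (1997).

Section 2 defines the estimators and coefficients. Section 3 states the limit theorems, and section 4 shows that their conditions are needed. Section 5 concludes. All proofs are in the Appendix.

Throughout, $\|\cdot\|$ is the $L_2$ norm of a random variable, $|\cdot|_p$ is the $\ell_p$ norm of a vector, and $|I|$ is the length of an interval or the size of a finite set. Weak convergence is written $\rightsquigarrow$, with outer probability where necessary. The constants $c,C>0$ may change from line to line.

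## 2. Quantile Spectra, Their Estimators, and Coupling

Let $(\varepsilon_t)_{t\in\mathbb Z}$ be iid random elements, let $Y$ be measurable, and let
$$X_t=Y(\varepsilon_t,\varepsilon_{t-1},\dots)\tag{2.1}$$
have distribution function $F$ and quantile function $\xi_0$. Put $V_t(\tau)=\tau-1\{X_t<\xi_0(\tau)\}$ and $r_\tau(j)=\mathbb EV_0(\tau)V_j(\tau)$. The *quantile spectrum* is
$$g_\tau(\lambda)=\frac1{2\pi}\sum_{j\in\mathbb Z}r_\tau(j)\cos(j\lambda).$$

A sample quantile $\hat\xi_n(\tau)$ of $X_1,\dots,X_n$ is any minimizer of the check loss. Equivalently,
$$\#\{t:X_t<\hat\xi_n(\tau)\}\le n\tau\le\#\{t:X_t\le\hat\xi_n(\tau)\}.$$
Let $\hat V(\tau)\in\mathbb R^n$ have entries $\tau-1\{X_t<\hat\xi_n(\tau)\}$. For $v\in\mathbb R^n$ write
$$D_v(\lambda)=n^{-1/2}\sum_{t=1}^nv_te^{-it\lambda},\qquad q_\lambda(v)=\frac1{2\pi n}\sum_{s,t=1}^nw\Big(\frac{t-s}{B_n}\Big)\cos\big((t-s)\lambda\big)v_sv_t.$$
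The *quantile periodogram* and the *smoothed quantile periodogram* are
$$Q_{n,\tau}(\lambda)=\frac1{2\pi}|D_{\hat V(\tau)}(\lambda)|^2,\qquad \hat g_{n,\tau}(\lambda)=q_\lambda\big(\hat V(\tau)\big).\tag{2.2}$$

The lag window always belongs to Hagemann's class $\mathcal W$. Thus $w$ is bounded, continuous, and even, $w(0)=1$, and both $x\mapsto\sup_{y\ge|x|}|w(y)|$ and $W(\lambda)=(2\pi)^{-1}\int w(x)e^{-ix\lambda}dx$ are integrable. The *natural frequencies* are the multiples of $2\pi/n$.

Obtain $X_k'$ from $X_k$ by replacing $\varepsilon_0,\varepsilon_{-1},\dots$ with independent copies, and $X_k^*$ by replacing $\varepsilon_0$ only. For a set of thresholds $\mathcal X$ and $k\ge1$, define
$$d_k=\sup_{\xi\in\mathcal X}\big\|1\{X_k<\xi\}-1\{X_k'<\xi\}\big\|^2,\qquad \theta_k=\sup_{\xi\in\mathcal X}\big\|1\{X_k<\xi\}-1\{X_k^*<\xi\}\big\|.\tag{2.3}$$
The squared norm in $d_k$ equals $2\,\mathbb E\operatorname{Var}(1\{X_k<\xi\}\mid\varepsilon_1,\dots,\varepsilon_k)$. Hence $d_k$ is nonincreasing, and the Efron–Stein inequality gives $d_k\le\sum_{j\ge k}\theta_j^2$. With $\mathcal X$ a neighborhood of $\xi_0(\tau)$, Hagemann's Assumption A says that $d_k$ decays geometrically, and his Assumption C that $\sum_k\theta_k<\infty$.

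## 3. Limit Theory for the Two Estimators

The results hold either for all levels or locally.

**Assumption 1.** *$F$ is continuous at every point of $\mathcal X$. Either $\mathcal X=\mathbb R$ and $\mathcal T=(0,1)$, or $\mathcal X=[\xi_-,\xi_+]$ and $\mathcal T$ is a compact subset of $(F(\xi_-),F(\xi_+))$.*

**Assumption 2.** *The coupling coefficients satisfy*
$$\sum_{k=1}^\infty d_k<\infty\qquad\text{and}\qquad\lim_{n\to\infty}\sum_{k=n}^{n^2}\sqrt{d_k/k}=0.$$

**Theorem 3.1.** *Let Assumptions 1 and 2 hold. Let $\lambda_{n,1},\dots,\lambda_{n,J}$ be distinct natural frequencies in $(0,\pi)$ with $\lambda_{n,j}\to\lambda_j\in[0,\pi]$. Then*
$$\big(Q_{n,\tau}(\lambda_{n,j})\big)_{\tau\in\mathcal T,\,j\le J}\rightsquigarrow\Big(\frac1{2\pi}|\mathbb D_j(\tau)|^2\Big)_{\tau\in\mathcal T,\,j\le J}\quad\text{in }\ell^\infty(\mathcal T)^J.$$
*Here the $\mathbb D_j$ are independent, centered, circularly symmetric complex Gaussian processes with uniformly continuous paths and*
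$$\mathbb E\,\mathbb D_j(\tau)\overline{\mathbb D_j(\tau')}=\sum_{k\in\mathbb Z}\mathbb E\big[V_k(\tau)V_0(\tau')\big]e^{-ik\lambda_j}.$$
*In particular, at each $\tau$ the limits are independent exponential variables with means $g_\tau(\lambda_j)$.*

*Remarks.* 1. Hagemann's Theorem 3.2 follows with $\mathcal T=\{\tau\}$, because his Assumptions A and B imply Assumptions 1 and 2.

2. Assumption 2 holds if $d_k=o(1/(k\log^2k))$. It also holds if $\theta_k$ has a nonincreasing summable majorant $\bar\theta_k$, since then $(2^md_{2^m})^{1/2}\le\sum_{j\ge m}2^{(m+j)/2}\bar\theta_{2^j}$ is summable in $m$.

**Theorem 3.2.** *Let Assumptions 1 and 2 hold and let $B_n\to\infty$.*

(i) *If $B_n=o(n)$, then $\sup_{\tau\in\mathcal T}|\hat g_{n,\tau}(\lambda_n)-g_\tau(\lambda_n)|\to_p0$ for every sequence $\lambda_n$.*

(ii) *If $B_n\log n=o(n)$ and $d_k=o(1/(k\log k))$, then*
$$\sup_{\tau\in\mathcal T}\ \sup_{\lambda\in(-\pi,\pi]}|\hat g_{n,\tau}(\lambda)-g_\tau(\lambda)|\to_p0.$$

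*Remark.* The extra condition on $d_k$ in (ii) follows from $\sum_kd_k<\infty$ whenever $kd_k$ is nonincreasing.

At a single level, the second half of Assumption 2 can be dropped.

**Theorem 3.3.** *Let Assumption 1 hold with $\mathcal T=\{\tau\}$. If $\sum_kd_k<\infty$ or $\sum_k\theta_k<\infty$, the conclusions of Theorems 3.1 and 3.2(i) hold.*

**Example 3.4** (Cauchy innovations)**.** Let $X_t=\sum_{j\ge0}a_j\varepsilon_{t-j}$ with $a_0=1$, standard Cauchy innovations, and $|a_j|=O(j^{-\beta})$. The difference $X_k-X_k'$ is Cauchy with scale $2\sum_{j\ge k}|a_j|$. Integrating out $\varepsilon_k$ gives
$$d_k\le\mathbb E\min\{1,|X_k-X_k'|\}=O(k^{1-\beta}\log k).$$
All three theorems therefore apply if $\beta>2$. For this model, Hagemann's Example 3.5 yields consistency at one level for $\beta>4$ and $B_n=o(\sqrt n)$. □

## 4. Necessity of the Conditions

In the next theorem, $\mathcal X=\mathbb R$ and $\mathcal T=(0,1)$.

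**Theorem 4.1.** *Let $\gamma_k>0$ be nonincreasing. In each of the following cases there is a series (2.1) with a uniform marginal distribution, $d_k=O(\gamma_k)$, and the stated properties.*

(i) *Suppose $\sum_k\gamma_k=\infty$. Then $\sum_kr_\tau(k)=\infty$ for every $\tau$, and $\sup_\tau Q_{n,\tau}(2\pi/n)$ is not bounded in probability.*

(ii) *Suppose $\sum_k\gamma_k<\infty$ and $\limsup_n\sum_{k=n}^{n^2}\sqrt{\gamma_k/k}>0$, and let natural frequencies $\lambda_n\in(0,\pi)$ be given. Then $\tau\mapsto Q_{n,\tau}(\lambda_n)$ is not asymptotically equicontinuous. Moreover, $\sup_\tau|\hat g_{n,\tau}(\lambda_n)-g_\tau(\lambda_n)|\not\to_p0$ whenever $n^{2/3}=o(B_n)$ and $B_n=o(n)$.*

**Corollary 4.2.** *Let $\gamma_k>0$ be nonincreasing. The conclusion of Theorem 3.1 holds for all series (2.1) with continuous $F$ and $d_k=O(\gamma_k)$ if and only if*
$$\sum_k\gamma_k<\infty\qquad\text{and}\qquad\sum_{k=n}^{n^2}\sqrt{\gamma_k/k}\to0.$$

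*Remark.* The series in Theorem 4.1(ii) satisfies Theorem 3.3 at every level. In it, a rare shock selects a random threshold and imposes a periodic pattern on the later observations that fall close to it. A fixed level almost never notices this, but a search over levels finds a spurious peak.

The bandwidth range in Theorem 3.2(ii) is also exact.

**Theorem 4.3.** *Let the $X_t$ be iid with continuous $F$, let $w\in\mathcal W$, $B_n\to\infty$, and $B_n=o(n)$. Then $\sup_\lambda|\hat g_{n,1/2}(\lambda)-g_{1/2}(\lambda)|\to_p0$ if and only if $B_n\log n=o(n)$.*

## 5. Conclusion

I characterized the coupling rates under which the quantile periodogram converges jointly over quantile levels, and the bandwidths for which its smoothed version is uniformly consistent. Two questions remain. I have not shown that the extra condition on $d_k$ in Theorem 3.2(ii) is needed. Nor do I know whether $\sum_k\theta_k<\infty$, without a summable monotone majorant, gives convergence jointly over levels.

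# Appendix

**Uniform marginals.** If $\mathcal X=\mathbb R$, let $U_t=F(X_t)$. Otherwise adjoin an independent uniform variable $\zeta_t$ to $\varepsilon_t$. Let $U_t=F(X_t)$ if $X_t\in\mathcal X$, $U_t=F(\xi_-)\zeta_t$ if $X_t<\xi_-$, and $U_t=1-(1-F(\xi_+))\zeta_t$ if $X_t>\xi_+$. Then $U_t$ is uniform, and its coefficients (2.3) over all thresholds are at most $d_k$ and $\theta_k$.

Let $Z(x)\in\mathbb R^n$ have entries $Z_t(x)=1\{U_t\le x\}-x$, so that $Z_t(\tau)=-V_t(\tau)$ almost surely for $\tau\in\mathcal T$. Write $g_x$ for the spectrum of $Z_t(x)$ and $F_n$ for the empirical distribution function of the $U_t$. By the ergodic theorem, with probability tending to one, $\hat\xi_n(\tau)$ is interior to $\mathcal X$ for all $\tau\in\mathcal T$. On that event $\hat x_\tau=F(\hat\xi_n(\tau))$ satisfies $F_n(\hat x_\tau-)\le\tau\le F_n(\hat x_\tau)$ and
$$\hat V(\tau)=-Z(\hat x_\tau)+(\tau-\hat x_\tau)\mathbf 1+R(\tau),\qquad0\le R_t(\tau)\le1\{U_t=\hat x_\tau\}.\tag{A.1}$$

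**A regular majorant.** Put $\delta_0=1$ and $\delta_k=\max\{k^{-2},\max_{j\le k}(j/k)^2d_j\}$. Then $d_k\le\delta_k$, $\delta_k$ is nonincreasing, and $k^2\delta_k\ge1$ is nondecreasing for $k\ge1$. With $\beta_m=(2^md_{2^m})^{1/2}$, the two parts of Assumption 2 read $\sum_m\beta_m^2<\infty$ and $\sum_{m=M}^{2M}\beta_m\to0$. Since
$$(2^m\delta_{2^m})^{1/2}\le2^{-m/2}+2\sum_{j\le m}2^{(j-m)/2}\beta_j,$$
each part passes from $d_k$ to $\delta_k$. So does the condition $d_k=o(1/(k\log k))$.

**Approximations.** Attach to each $t$ its own independent sequence of copies of the innovation, and let $\eta_t$ consist of this sequence and $\varepsilon_t$. Define $U_t^l$ like $U_t$, with the copies attached to $t$ in place of $\varepsilon_{t-l},\varepsilon_{t-l-1},\dots$. Then $U_t^l$ is uniform and is a function of $\eta_{t-l+1},\dots,\eta_t$. Put $U_t^\infty=U_t$ and define $Z^l(x)$ from $U^l$. Say that $x$ *separates* $u$ and $v$ if $1\{u\le x\}\ne1\{v\le x\}$. For $k\le l\le\infty$,
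$$\mathbb P(x\text{ separates }U_t^k\text{ and }U_t^l)\le2\delta_k,\qquad\mathbb E|U_t^k-U_t^l|\le2\delta_k.\tag{A.2}$$
The second bound is the integral of the first.

The *$L$-blocks* are the nonempty sets of integers $((j-1)L,jL]\cap[1,n]$. Suppose that for each $L$-block $b$ we have a variable determined by the $U_t^l$ with $t\in b$ and $l\le2L$. Sorting by $j$ modulo 3 splits these variables into three families, each of them independent. I apply inequalities for independent variables to each family without further comment.

**Seminorms and two inequalities.** The letter $\mu$ denotes a measure on $(-\pi,\pi]$ of mass at most one. The Hilbert seminorm $|v|_\mu=(\int|D_v|^2d\mu)^{1/2}$ satisfies
$$|v|_\mu\le n^{-1/2}|v|_1,\qquad\mathbb E|v|_\mu^2\le\sup_\lambda\mathbb E|D_v(\lambda)|^2.\tag{A.3}$$

Let each of $S_1,\dots,S_J$ be a sum of independent variables with values in $[0,s]$, and let $A\ge3$. Chernoff's bound with parameter $(\log A)/s$ gives $\mathbb P(S_j>A\,\mathbb ES_j+sz)\le A^{-z}$. Hence
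$$\mathbb E\max_{j\le J}(S_j-A\,\mathbb ES_j)^+\le s(1+\log J/\log A).\tag{A.4}$$

Next let $S$ be the norm of a sum of independent centered Hilbert-valued variables of norm at most $s$. Let $\sigma^2\le\mathbb ES^2$ be the largest variance of a norm-one linear functional of the sum. Talagrand's inequality (Bousquet, 2002; Klein and Rio, 2005) states that, for $z>0$,
$$\mathbb P\Big(|S-\mathbb ES|>C\sqrt{z(\sigma^2+s\,\mathbb ES)}+Csz\Big)\le2e^{-z}.\tag{A.5}$$

## A. Proofs

*Proof of Theorem 3.1.* Because $k\delta_k\to0$, there are integers $\kappa=o(\sqrt n)$ with $\sqrt n\,\delta_\kappa\to0$. Lemmas A.3 and A.4 below and (A.3) show that, for all $\mu_n$ and all $\epsilon_n\to0$,
$$\sup_{|x-y|\le\epsilon_n}|Z(x)-Z(y)|_{\mu_n}\to_p0.\tag{A.6}$$

Take $\mu_n$ to be the point mass at zero. Then $\sqrt n(F_n(x)-x)$ is asymptotically equicontinuous. It has bounded variances by Lemma A.1(i), so its supremum is $O_p(1)$, and its largest jump is $o_p(1)$. Therefore
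$$\sup_\tau|\hat x_\tau-\tau|=O_p(n^{-1/2}),\qquad\sup_\tau|R(\tau)|_1=o_p(\sqrt n).\tag{A.7}$$

Now take the point mass at $\lambda_{n,j}$. Since $D_{\mathbf 1}(\lambda_{n,j})=0$, (A.1) gives
$$D_{\hat V(\tau)}(\lambda_{n,j})=-D_{Z(\tau)}(\lambda_{n,j})+o_p(1)$$
uniformly in $\tau$, and the right-hand side is asymptotically equicontinuous.

It remains to find the finite-dimensional limits. For fixed $l$,
$$\mathbb ED_{Z^l(x)}(\lambda)\overline{D_{Z^l(y)}(\lambda')}=\sum_{|k|<l}\mathbb E\big[Z_k^l(x)Z_0^l(y)\big]e^{-ik\lambda}\,\frac1n\sum_te^{-it(\lambda-\lambda')},$$
where $t$ runs over $n-|k|$ consecutive integers. Let $\lambda=\lambda_{n,j}$ and $\lambda'=\pm\lambda_{n,j'}$. The last average is $1+O(l/n)$ if $\lambda=\lambda'$ and $O(l/n)$ otherwise. The central limit theorem for bounded $l$-dependent arrays thus gives independent circular Gaussian limits. By Lemma A.1(i) we may let $l\to\infty$. The continuous mapping theorem completes the proof. □

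For a set $b$ of consecutive integers, write $\Delta_b^l=\sup_x|\sum_{t\in b}Z_t^l(x)|$.

**Lemma A.1.** *Suppose $\sum_kd_k<\infty$, and put $\psi(u)=\sum_{k\ge0}\min\{\delta_k,u\}$, so that $\psi(u)\to0$ as $u\to0$. The following hold for all $l\le\infty$ and intervals $I\subset[0,1]$, with $\delta_\infty=0$ and constants that do not depend on $l$.*

(i) *For complex $a_t$,*
$$\operatorname{Var}\sum_ta_t1\{U_t^l\in I\}\le C|a|_2^2\,\psi(|I|),\qquad\operatorname{Var}\sum_ta_t\big(Z_t(x)-Z_t^l(x)\big)\le C|a|_2^2\,\psi(\delta_l).$$

(ii) *If $|b|\le L$ and $\rho>0$, then $\mathbb P(\Delta_b^l>\rho L)\le C\rho^{-5}\delta_L$. If also $k\le\min\{l,L\}$, then*
$$\mathbb P\Big(\sup_x\#\{t\in b:x\text{ separates }U_t^k\text{ and }U_t^l\}>\rho L\Big)\le C\rho^{-5}\delta_k.$$

(iii) *There is a probability measure $\nu^l$ on $[0,1]$, with a density that is at least $1/2$, such that for $|a_t|\le1$,*
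$$\operatorname{Var}\sum_{t\in b}a_t1\{U_t^l\in I\}\le C|b|\,\nu^l(I)^{1/7}.$$

*Proof of Lemma A.1.* (i) The variable $U_{t+k}^{k\wedge l}$ is independent of $(\eta_s)_{s\le t}$. By (A.2), the lag-$k$ covariances of both sequences are therefore at most $C\delta_k$ in absolute value. They are also bounded by the variances, which are at most $|I|$ and $2\delta_l$.

(ii) We may assume $\rho\le1$. Let $t_1\le\dots\le t_4$ have largest gap $k$, and replace $U^l$ by $U^{k\wedge l}$ after that gap. This gives
$$\Big|\mathbb E\prod_{j=1}^4Z_{t_j}^l(x)\Big|\le C\delta_k+C\delta_{t_2-t_1}\delta_{t_4-t_3}.$$
Hence
$$\mathbb E\Big(\sum_{t\in b}Z_t^l(x)\Big)^4\le CL\sum_{k\le L}(k+1)^2\delta_k+CL^2\le CL^4\delta_L.$$
Markov's inequality on a grid of mesh $\rho/2$ and monotonicity prove the first claim.

If $x$ separates $U_t^k$ and $U_t^l$, then either $U_t^k$ lies in the grid cell of $x$, or an endpoint of that cell separates the two. With mesh $\rho/4$, the supremum in the second claim is thus at most $\rho L/4+2\Delta_b^k$ plus twice the maximum over the grid. By the first claim, (A.2), and Markov's inequality, the probability is at most $C\rho^{-5}\delta_L+C\rho^{-2}\delta_k$.

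(iii) For $L=1,2,4,\dots$, let
$$S_{t,L}=\sum_{s\in b,\ L\le t-s<2L}a_s\big(1\{U_s^l\in I\}-|I|\big).$$
This sum is centered and independent of $U_t^{L\wedge l}$. The variance is therefore at most
$$|b||I|+2\sum_{t\in b}\sum_L\mathbb E\Big[\big|1\{U_t^l\in I\}-1\{U_t^{L\wedge l}\in I\}\big|\,|S_{t,L}|\Big].$$
Let $\rho\ge|I|$ and $E=\{\Delta^l_{(t-2L,t-L]}>\rho L\}$. We have $|S_{t,L}|\le L$ always and $|S_{t,L}|\le4\rho L$ off $E$. So the expectation in the display is at most $16\rho L\delta_L+\nu_{\rho,L}(I)$, where
$$\nu_{\rho,L}(I)=L\,\mathbb E\big[(1\{U_t^l\in I\}+1\{U_t^{L\wedge l}\in I\})1_E\big].$$
This is an absolutely continuous measure that does not depend on $t$. By (ii), its mass is at most $C\rho^{-5}L\delta_L$.

Since $\sum_LL\delta_L<\infty$, the measure $\sum_\rho\sum_L\rho^6\nu_{\rho,L}$, summed over $\rho=1,\frac12,\frac14,\dots$, has mass at most $C$. Choose $\nu^l$ as in the statement so that $C\nu^l$ dominates it. The variance is then at most $C|b|(\rho+\rho^{-6}\nu^l(I))$. Because $|I|\le2\nu^l(I)$, we can take $\rho\ge|I|$ of order $\nu^l(I)^{1/7}$. □

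**Lemma A.2.** *Let $A\ge3$, $s>0$, and $\alpha\ge1$. Let $(Y_b,N_b)$ be finitely many independent pairs, where $Y_b:[0,1]\to[0,s]$ is a step function, $N_b$ is a random measure with nonatomic mean, and $|Y_b(x)-Y_b(y)|\le N_b([x,y])$ for $x\le y$. Suppose that for all $x$ and $j\ge1$,*
$$\sum_b\mathbb EY_b(x)\le s/A,\qquad\sum_b\mathbb E\big[N_b([0,1])1\{\sup Y_b>2^{-j}s\}\big]\le s(2^jA)^\alpha.$$
*Then $\mathbb E\sup_x\sum_bY_b(x)\le C_\alpha s$.*

*Proof of Lemma A.2.* Let $E_{b,j}=\{2^{-j}s<\sup Y_b\le2^{1-j}s\}$ and $Y_{b,j}=Y_b1_{E_{b,j}}$. Cut $[0,1]$ into at most $2(2^jA)^{\alpha+1}$ intervals $I$ with $\sum_b\mathbb EN_b(I)1_{E_{b,j}}\le2^{-j}s/A$. For every $x\in I$,
$$\sum_b\mathbb E\sup_IY_{b,j}\le\sum_b\mathbb EY_{b,j}(x)+2^{-j}s/A.$$
Apply (A.4) to the sums $\sum_b\sup_IY_{b,j}$. This yields a variable $T_j$ with $\mathbb ET_j\le C_\alpha j2^{-j}s$ such that, for all $x$,
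$$\sum_bY_{b,j}(x)\le A\sum_b\mathbb EY_{b,j}(x)+2^{-j}s+T_j.$$
Sum over $j$. □

**Lemma A.3.** *Let Assumption 2 hold, and let $\kappa\le\sqrt n$ satisfy $\sqrt n\,\delta_\kappa\to0$. Then*
$$\sup_x|Z(x)-Z^\kappa(x)|_1=o_p(\sqrt n).$$

*Proof of Lemma A.3.* Let $l_m=2^m\lceil\sqrt n\rceil$, and let $M$ be the least integer with $l_{M-1}\ge n$. Write $U^{(m)}=U^{l_m}$ for $m<M$ and $U^{(M)}=U$. Fix $m_0\ge2$. I first pass from $U^\kappa$ to $U^{(m_0)}$. I then follow each observation through the stages $m_0,\dots,M$ until it enters a crowded region, and charge its remaining movement to that stage.

*Step* (i): Fix $\epsilon>0$ and put $s=\epsilon\sqrt n$. For an $l_{m_0}$-block $b$, let $Y_b(x)$ count the $t\in b$ for which $x$ separates $U_t^\kappa$ and $U_t^{(m_0)}$. Let $N_b$ put unit mass at each of these $2|b|$ values. Lemma A.1(ii) gives
$$\mathbb P(\sup Y_b>2^{-j}s)\le C_{\epsilon,m_0}2^{5j}\delta_\kappa.$$
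There are $O(\sqrt n)$ blocks, so $\max_b\sup Y_b\le s$ with probability tending to one. Since $n\delta_\kappa=o(s)$, Lemma A.2 applies to $Y_b\wedge s$ with $A=3$ and $\alpha=5$ for large $n$. As $\epsilon$ is arbitrary, $\sup_x|Z^\kappa(x)-Z^{l_{m_0}}(x)|_1=o_p(\sqrt n)$.

*Step* (ii): For $m_0\le m<M$ put
$$s_m=\sqrt n\,\big(m^{-2}+\sqrt{l_m\delta_{l_m}}\big),$$
and let $h_m$ be the power of two in $(s_m/(2l_m),s_m/l_m]$. The monotonicity properties of $\delta_k$ give $1/4\le s_{m+1}/s_m\le\sqrt2$. For large $n$ we therefore have
$$\sum_{j\ge m}h_j\le Ch_m,\qquad h_m\ge c\,8^{-m},\qquad n\delta_{l_m}\le s_m^2/l_m\le2^{1-m}s_m.\tag{A.8}$$
The second part of Assumption 2 gives
$$\sum_{m=m_0}^{M-1}s_m\le\sqrt n\,\big(2/m_0+o(1)\big).\tag{A.9}$$

Call $t$ *regular* if $|U_t^{(m+1)}-U_t^{(m)}|\le h_m$ for all $m_0\le m<M$. By (A.2) and (A.8), the expected number of irregular $t$ is at most $\sum_m2n\delta_{l_m}/h_m\le4\sum_ms_m$.

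Cut $[0,1]$ into *windows* of length $h_m$. An *$m$-box* is the product of an $l_m$-block and a window, and the $m$-box of $t$ is the one containing $(t,U_t^{(m)})$. A box contains at most $s_m$ indices on average. Call it *crowded* if it contains more than $2s_m$. By Lemma A.1(ii), the probability that some $m_0$-box is crowded is at most $C_{m_0}\sqrt n\,\delta_{l_{m_0}}\to0$.

Define the following objects.

- $K_m(x)$ counts the $t$ whose $m$-box is not crowded, for which $|U_t^{(m+1)}-U_t^{(m)}|\le h_m$, and for which $x$ separates $U_t^{(m)}$ and $U_t^{(m+1)}$.
- For $m_0<m<M$, $T_m$ is the set of $t$ whose $(m-1)$-box is not crowded, whose $m$-box is crowded, and for which $|U_t^{(m)}-U_t^{(m-1)}|\le h_{m-1}$.
- $K_m'(x)$ counts the regular $t\in T_m$ for which $x$ separates $U_t^{(m)}$ and $U_t$.

Suppose that no $m_0$-box is crowded, that $t$ is regular, and that $x$ separates $U_t^{(m_0)}$ and $U_t$. If $t$ is counted in no $K_m(x)$, it has a first crowded stage $m$ and does not cross $x$ before reaching it. It is then counted in $K_m'(x)$. I show below that
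$$\mathbb E\sup_xK_m(x)\le Cs_m,\qquad\mathbb E\sup_xK_m'(x)\le Cs_m,\tag{A.10}$$
with $C$ independent of $m$, $m_0$, and $n$. The lemma then follows from (A.9) by letting first $n\to\infty$ and then $m_0\to\infty$.

*Step* (iii): Let $Y_b(x)$ be the contribution of the $l_m$-block $b$ to $K_m(x)$. It comes from at most three uncrowded boxes, so $Y_b\le s:=6s_m$. Let $N_b$ put unit mass at $U_t^{(m)}$ and $U_t^{(m+1)}$ for each $t\in b$, and take $A=2^m$. By (A.2) and (A.8), $\sum_b\mathbb EY_b(x)\le2n\delta_{l_m}\le s/A$. By Lemma A.1(ii),
$$\sum_b\mathbb E\big[N_b([0,1])1\{\sup Y_b>2^{-j}s\}\big]\le Cn\delta_{l_m}(2^j/h_m)^5\le Cs(2^jA)^{15}.$$
Lemma A.2, with a fixed large $\alpha$, proves the first half of (A.10). For $m=M-1$ there is only one block, so no independence is needed.

*Step* (iv): The members of $T_m$ in one $m$-box come from a bounded number of uncrowded $(m-1)$-boxes. Hence there are at most $Cs_m$ of them. Consider the nonatomic measure
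$$\omega(I)=s_m^{-1}\,\mathbb E\#\{t\in T_m:U_t^{(m)}\in I\}.$$
For a window $I$, Chebyshev's inequality and Lemma A.1(iii) give
$$\omega(I)\le C\sum_b\mathbb P(b\times I\text{ is crowded})\le Cns_m^{-2}\nu^{l_m}(I)^{1/7}\le Cm^4\nu^{l_m}(I)^{1/7}.$$
Thus $\sum_I\omega(I)^7\le Cm^{28}$.

Now take $A=3\cdot2^{m/14}$. Cut each window with $\omega(I)>1/A$ into at most $2A\omega(I)$ intervals of $\omega$-measure at most $1/A$. The set $G$ of their endpoints satisfies
$$|G|\le C\sum_I(A\omega(I))^7\le Cm^{28}2^{m/2}\le C2^m.$$
Call these intervals and the uncut windows *pieces*. There are at most $C8^m$ pieces.

If $t$ is counted in $K_m'(x)$, then $|U_t^{(m)}-x|\le Ch_m$ by regularity and (A.8). So either a point of $G$ separates $U_t^{(m)}$ and $U_t$, or $U_t^{(m)}$ lies in one of at most $C$ pieces determined by $x$. The expected number of $t$ of the first kind is at most $2|G|n\delta_{l_m}\le Cs_m$.

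For a piece $I$, the count $\#\{t\in T_m:U_t^{(m)}\in I\}$ has mean at most $s_m/A$, and each $l_m$-block contributes at most $Cs_m$ to it. By (A.4), the expected maximum of these counts is at most $Cs_m(1+\log(C8^m)/\log A)\le Cs_m$. This proves the second half of (A.10). □

**Lemma A.4.** *Suppose $\sum_kd_k<\infty$, $\kappa=o(\sqrt n)$, and $\sqrt n\,\delta_\kappa\to0$. Then (A.6) holds with $Z^\kappa$ in place of $Z$.*

*Proof of Lemma A.4.* For a $\kappa$-block $b$, let $Y_b(I)\in\mathbb R^n$ have entries $1\{U_t^\kappa\in I\}-|I|$ on $b$ and zeros elsewhere. Its seminorm is bounded by the measure
$$N_b(I)=n^{-1/2}\sum_{t\in b}\big(1\{U_t^\kappa\in I\}+|I|\big).$$
Since $1/2\le\Delta_b^\kappa\le\kappa$, there is a largest $j=j(b)\ge0$ with $\Delta_b^\kappa\le2^{-j}\kappa$. By Lemma A.1(ii), the nonatomic measure $\omega_j(I)=\sum_b\mathbb EN_b(I)1\{j(b)\le j\}$ has mass at most $C2^{5j}$.

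We can therefore choose nested partitions $\mathcal P_j$ of $(0,1]$ into at most $C2^{14j}$ left-open intervals with
$$\nu^\kappa(I)\le2^{-14j},\qquad\omega_j(I)\le2^{-j}.$$
If $I\in\mathcal P_{j-1}$ and $j\le j(b)$, then
$$N_b(I)\le2n^{-1/2}(\kappa|I|+\Delta_b^\kappa)\le C2^{-j}.\tag{A.11}$$
Let $x_j$ be the left endpoint of the cell of $x$ in $\mathcal P_j$. For fixed $r\ge1$,
$$Z^\kappa(x)-Z^\kappa(x_r)=\sum_{j>r}\sum_bY_b((x_{j-1},x_j])1\{j\le j(b)\}+\sum_{j\ge r}\sum_bY_b((x_j,x])1\{j(b)\vee r=j\}.$$
The left-hand side has mean zero, so every term on the right may be centered.

Consider the $j$th term of the first sum. Its summands have seminorm at most $C2^{-j}$ by (A.11), and their second moments add up to at most $C4^{-j}$ by Lemma A.1(iii). It takes at most $C2^{14j}$ values as $x$ varies. By (A.5), the expected maximum of its seminorm is at most $Cj2^{-j}$.

The $j$th term of the second sum has seminorm at most $\sum_bN_b(I)1\{j(b)\vee r=j\}$, where $I\in\mathcal P_j$ contains $x$. This bound has mean at most $2^{-j}$. Its summands are at most $C2^{-j}$, by (A.11) if $j>r$, and for large $n$ by $\kappa=o(\sqrt n)$ if $j=r$. So (A.4) again gives $Cj2^{-j}$. Altogether,
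$$\limsup_n\mathbb E\sup_x|Z^\kappa(x)-Z^\kappa(x_r)|_{\mu_n}\le Cr2^{-r}.$$

What remains of an increment over $|x-y|\le\epsilon_n$ is an increment between two endpoints of $\mathcal P_r$ at distance at most $\epsilon_n$. There are boundedly many of these, and each is $o_p(1)$ by Lemma A.1(i). Let $r\to\infty$. □

*Proof of Theorem 3.2.* Put $W_n(u)=(2\pi)^{-1}\sum_jw(j/B_n)e^{-iju}$. Then $|W_n|\le CB_n$. Comparing Fourier coefficients shows that $W_n$ is the periodization of $B_nW(B_n\cdot)$, so $\int_{-\pi}^\pi|W_n|\le\int|W|$. Also
$$2\pi q_\lambda(v)=\int_{-\pi}^\pi|D_v(u)|^2W_n(\lambda-u)\,du.$$
Split $W_n$ into its positive and negative parts and use Parseval's identity. This gives measures $\mu_\lambda^\pm$ and a constant $c_w$ with
$$q_\lambda(v)=c_w\big(|v|_{\mu_\lambda^+}^2-|v|_{\mu_\lambda^-}^2\big),\qquad|v|_{\mu_\lambda^\pm}\le C\sqrt{B_n/n}\,|v|_2.\tag{A.12}$$
By (A.3), (A.7), and (A.12), the last two terms of (A.1) are $o_p(1)$ in these seminorms, uniformly in $\tau$ and $\lambda$. The autocovariances of $Z_t(x)$ are continuous in $x$ and bounded by $C\delta_k$. Hence $g_x(\lambda)$ is uniformly continuous, and $\mathbb Eq_\lambda(Z(x))\to g_x(\lambda)$ uniformly in $(x,\lambda)$.

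Next let $K\to\infty$ and $l$ be integers such that $\chi_n:=B_n/n+Kl/\sqrt n\to0$. I claim that for every $\epsilon>0$ and all large $n$, uniformly in $x$ and $\mu=\mu_\lambda^\pm$,
$$\mathbb P\Big(\big||Z^l(x)|_\mu-(\mathbb E|Z^l(x)|_\mu^2)^{1/2}\big|>\epsilon\Big)\le4\exp(-c_\epsilon/\chi_n).\tag{A.13}$$

Cut $[1,n]$ into alternating stretches of lengths $Kl$ and $l$. Let $S'$ and $S''$ be the seminorms of the restrictions of $Z^l(x)$ to the long and the short stretches. Each is the norm of a sum of independent centered terms of norm at most $Kl/\sqrt n$. Lemma A.1(i) gives $\mathbb ES'^2\le C$ and $\mathbb ES''^2\le C/K$.

By (A.12), a norm-one linear functional has the form $\sum_ta_tv_t$ with $|a|_2^2\le CB_n/n$, so $\sigma^2\le CB_n/n$. Thus (A.5) gives a tail bound of the form (A.13) for $S'-\mathbb ES'$ and $S''-\mathbb ES''$, and it gives $\operatorname{Var}S'\le C\chi_n$. Since $||Z^l(x)|_\mu-S'|\le S''$, (A.13) follows.

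(i) By Lemma A.1(i),
$$\sup_{x,\lambda}\mathbb E|q_\lambda(Z(x))-q_\lambda(Z^l(x))|\le C\psi(\delta_l)^{1/2}.\tag{A.14}$$
Use (A.13) with fixed $l$ and then let $l\to\infty$. This gives $q_{\lambda_n}(Z(x))-g_x(\lambda_n)\to_p0$ for each $x$. By (A.6), the convergence is uniform in $x$.

(ii) Now $\delta_k=o(1/(k\log k))$. We can choose $\kappa$ and $K\to\infty$ with $\sqrt n\,\delta_\kappa\to0$ and $K\kappa\log n=o(\sqrt n)$. With $l=\kappa$ we have $\chi_n\log n\to0$. So (A.13) can be summed over all $x$ in a grid of mesh $1/n$ and all $\lambda$ in a grid of mesh $n^{-3}$.

By Lemma A.3, and by (A.6) at frequency zero, every $Z(x)$ is uniformly within $o_p(\sqrt n)$ in $|\cdot|_1$ of $Z^\kappa$ at a neighboring grid point. Together with (A.3) and (A.14), this proves the claim on the frequency grid. Finally, $\hat g_{n,\tau}$ is Lipschitz in $\lambda$ with constant $Cn^2$. □

*Proof of Theorem 3.3.* If $\sum_kd_k<\infty$, Lemma A.1(i) is available. Suppose instead that $\sum_k\theta_k<\infty$, and put $\theta_0=1$. Let $H_t$ be either $1\{U_t\in I\}-|I|$ or $Z_t(x)-Z_t^l(x)$. As in Wu (2005), Jensen's inequality gives
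$$\big\|\mathbb E(H_k\mid\eta_s,s\le0)-\mathbb E(H_k\mid\eta_s,s<0)\big\|\le\min\{2\theta_k,\|H_0\|\}.$$
By orthogonality of martingale differences, the absolute autocovariances of $H_t$ add up to at most $(\sum_k\min\{2\theta_k,\|H_0\|\})^2$. Also $d_l\to0$. So in both cases we have the bounds of Lemma A.1(i) for $U$ and for $Z-Z^l$, with some bounded $\psi$ that vanishes at $0+$.

Chebyshev's inequality for $F_n(\tau\pm Mn^{-1/2})$ gives $\hat x_\tau-\tau=O_p(n^{-1/2})$. Fix $M$ and $\epsilon$, and consider the finitely many points $x_j=\tau+j\epsilon n^{-1/2}$ with $|j|\le M/\epsilon$. For any $\mu_n$, each $|Z(x_j)-Z(\tau)|_{\mu_n}$ is $o_p(1)$. Each interval $[x_j,x_{j+1}]$ contains $\epsilon\sqrt n+o_p(\sqrt n)$ of the $U_t$. Use (A.3) within these intervals, and let $\epsilon\to0$ and $M\to\infty$, to obtain
$$|Z(\hat x_\tau)-Z(\tau)|_{\mu_n}+|R(\tau)|_{\mu_n}\to_p0.$$

The finite-dimensional argument for Theorem 3.1 and the fixed-$x$ argument for Theorem 3.2(i) now apply. For fixed $l$, the variance bounds behind (A.13) follow from $l$-dependence alone. □

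*Proof of Theorem 4.1.* In case (i), replace $\gamma_k$ by $\min\{\gamma_k,1/(4k)\}$, which is still not summable by Cauchy condensation. In both cases put $p_1=0$ and
$$p_k=2^{-m}(\gamma_{2^m}-\gamma_{2^{m+1}}),\qquad2^{m-1}<k\le2^m,\quad m\ge1.$$
Then $\sum_{j\ge k}p_j\le\gamma_k$.

(i) Let $\varepsilon_s=(\zeta_s,\zeta_s',L_s)$ have independent components, with $\zeta_s$ and $\zeta_s'$ uniform. Let $L_s=2^m$ with probability $p_{2^m}$ for $m\ge1$, and $L_s=0$ otherwise. Then $\mathbb EL_0\le1/8$, and summation by parts gives $\mathbb EL_0^2=\infty$. Say that $s$ covers $t$ if $1\le t-s\le L_s$. Put $X_t=\zeta_s'$ for the latest $s$ that covers $t$, and $X_t=\zeta_t$ if there is none.

The marginal is uniform, and $d_k\le2\sum_{j\ge k}\mathbb P(L_0\ge j)\le2\gamma_k$. Given that $s$ covers $0$ and $t$, with probability at least $3/4$ no other index covers either. So $N=\#\{t:X_t=X_0\}$ has mean at least $\frac34\mathbb EL_0^2$, and $\sum_kr_\tau(k)=\tau(1-\tau)\mathbb EN=\infty$.

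Given $(L_s)$, the variable $D_{Z(1/2)}(2\pi/n)$ is a weighted sum of independent signs, one for each distinct value of the series. Retain only the values $\zeta_s'$ with $L_s\le K$, apply the ergodic theorem, and let $K\to\infty$. Because $\mathbb EN=\infty$, the squared moduli of the weights have a sum that diverges in probability. By the Paley–Zygmund inequality, $D_{Z(1/2)}(2\pi/n)$ is not bounded in probability. Finally, for any $x$ with $F_n(x)<1$,
$$\hat V(\tau)=-Z(x)+(\tau-x)\mathbf 1\qquad\text{at }\tau=F_n(x)+1/(2n).\tag{A.15}$$
Taking $x=1/2$ proves (i).

(ii) With $\beta_m=(2^m\gamma_{2^m})^{1/2}\to0$, we have
$$\sum_{2^{m-1}<k\le2^m}\sqrt{p_k}\ge\tfrac12\big(\beta_m-\beta_{m+1}/\sqrt2\big).$$
Hence $\limsup_N\sum_{k=N}^{N^2}\sqrt{p_k}>0$. For large $N$, three intervals of the form $[n^{1/2},n^{2/3}]$ cover $[N,N^2]$. So there are $c_0>0$, integers $n_1<n_2<\cdots$, and sets of integers $\mathcal K_r\subset[n_r^{1/2},n_r^{2/3}]$ with
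$$c_0\le\sum_{k\in\mathcal K_r}\sqrt{p_k}\le2c_0.$$

For $k\in\mathcal K_r$ put $h_k=\sqrt{n_rp_k}$. Since $k^2p_k\to0$, we have $\bar h_r:=\max_{k\in\mathcal K_r}h_k\to0$. Pass to a subsequence with $\bar h_r\le1/8$, $n_{r+1}\ge n_r^2$, and $\sum_rn_r^{-1/3}\le1/2$. Choose $\phi_r\in\{0,\pi/2\}$ such that
$$\sum_{k\in\mathcal K_r}\sqrt{p_k}\,|\cos(k\lambda_{n_r}+\phi_r)|\ge c_0/2,$$
and let $\varsigma_k\in\{-1,1\}$ be the sign of this cosine.

*Construction.* The innovation $\varepsilon_s$ has independent components: a uniform $\zeta_s$ and, for each $r$, a Bernoulli$(1/n_r)$ variable $J_{s,r}$, a variable $u_{s,r}$ uniform on $[1/4,3/4]$, and a fair sign $\sigma_{s,r}$. Say that $(s,r)$ *reaches* $t$ if $J_{s,r}=1$ and $t-s\in\mathcal K_r$. If the latest $(s,r)$ that reaches $t$ satisfies $|\zeta_t-u_{s,r}|\le h_{t-s}$, put
$$X_t=u_{s,r}+\sigma_{s,r}\,\varsigma_{t-s}\,|\zeta_t-u_{s,r}|.$$
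In all other cases put $X_t=\zeta_t$. The fair sign makes $X_t$ uniform.

A shock at lag $j\in\mathcal K_r$ can move an observation across $x$ only if $|u_{s,r}-x|\le h_j$ and $|\zeta_t-u_{s,r}|\le h_j$. The probability of such a shock is at most $8h_j^2/n_r=8p_j$. Hence $d_k\le16\gamma_k$.

*A single shock.* Let $n=n_r$. Define $X^\circ$ by switching off all shocks of types $r,r+1,\dots$, and define $Z^\circ$ from $X^\circ$. This series obeys the same bound on $d_k$.

Condition on the following event: exactly one $s\in[-n,n]$ has $J_{s,r}=1$, this $s$ lies in $[1,n/2]$, and no shock of a higher type reaches $[1,n]$. Its probability tends to $e^{-2}/2$, and it is independent of $X^\circ$. Write $u=u_{s,r}$ and $\sigma=\sigma_{s,r}$, and let $S$ be the set of times at which this shock alters the definition of $X_t$. Then
$$Z(u)=Z^\circ(u)+G-\sigma H,\qquad G_t=\big(\tfrac12-1\{\zeta_t\le u\}\big)1_S(t),\qquad H_t=\tfrac12\varsigma_{t-s}1_S(t).$$

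The size $|S|$ is at most a sum of independent indicators with total mean at most $4c_0\sqrt n$, so $\mathbb E|S|^2\le Cn$. Given $S$, the nonzero $G_t$ are independent and centered. Hence $\mathbb E|G|_\mu^2\le\mathbb E|S|/n\to0$ for every $\mu$. Moreover,
$$|D_H(\lambda_n)|\ge\frac1{2\sqrt n}\sum_{t\in S}|\cos((t-s)\lambda_n+\phi_r)|.$$
A given time is reached by a shock of a lower type with probability at most $1/2$, so the right-hand side has mean at least $c_0/4$. By the Paley–Zygmund inequality, it exceeds $c_0/8$ with probability bounded away from zero.

Every quadratic form $q$ satisfies $q(v+H)+q(v-H)=2q(v)+2q(H)$. The sign $\sigma$ is independent of $(Z^\circ(u),G,H)$. So with conditional probability at least $1/2$,
$$q(Z(u))\ge q(Z^\circ(u)+G)+q(H).\tag{A.16}$$

*The periodogram.* Take $q(v)=|D_v(\lambda_n)|^2$ and $u'=u-2\bar h_r$. We have $Z(u')=Z^\circ(u')$. Since $u$ is independent of $X^\circ$, Lemma A.1(i) gives $q(Z^\circ(u)+G)=q(Z(u'))+o_p(1)$. Thus $q(Z(u))-q(Z(u'))\ge c$ with probability bounded away from zero. By (A.15), these two values of $q$ equal $2\pi Q_{n,\tau}(\lambda_n)$ at two levels whose distance is $o_p(1)$. Equicontinuity fails.

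*The smoothed periodogram.* Take $q=q_{\lambda_n}$. The set $S$ has diameter $o(B_n)$, so $q(H)=|D_H(\lambda_n)|^2/(2\pi)+o_p(1)$. The bounds (A.13) and (A.14) are uniform in $x$ and depend on the series only through the bound on $d_k$. They therefore apply to $Z^\circ(u)$. Since $\mathbb P(X_t\ne X_t^\circ)\to0$, the quantile spectra of $X^\circ$ converge uniformly to those of $X$. Hence $q(Z^\circ(u)+G)=g_u(\lambda_n)+o_p(1)$.

At the level $\tau$ in (A.15) with $x=u$ we have $\tau-u=O_p(n^{-1/2})$. By (A.12) and (A.16), $\hat g_{n,\tau}(\lambda_n)-g_\tau(\lambda_n)\ge c$ with probability bounded away from zero. □

Corollary 4.2 is immediate from Theorems 3.1 and 4.1.

*Proof of Theorem 4.3.* Sufficiency is Theorem 3.2(ii). For necessity, work along a subsequence on which $\rho_n=(B_n\log n/n)^{1/2}\ge c$.

By Bernstein's inequality and a union bound over polynomial grids, $D_{Z(x)-Z(1/2)}(\lambda)=o_p(1)$ uniformly in $\lambda$ and $|x-1/2|\le n^{-2/5}$. In the same way, (A.5) gives $\sup_\lambda|Z(1/2)|_{\mu_\lambda^\pm}=O_p(\rho_n)$. By (A.1) and (A.12),
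$$\sup_\lambda|\hat g_{n,1/2}(\lambda)-q_\lambda(Z(1/2))|=o_p(\rho_n).$$
The spectrum is constant, and $v=2Z(1/2)$ consists of independent signs. It thus suffices to show that $\sup_\lambda|q_\lambda(v)-q_{\lambda+\pi}(v)|\ge c\rho_n$ with probability bounded away from zero.

Put $v_t=0$ outside $[1,n]$. Then
$$q_\lambda(v)-q_{\lambda+\pi}(v)=\frac2{\pi n}\sum_{t\text{ even}}v_ta_t(\lambda),\qquad a_t(\lambda)=\sum_{j>0\text{ odd}}w(j/B_n)\cos(j\lambda)(v_{t+j}+v_{t-j}).$$
The vector $a(\lambda)$, indexed by the even $t\in[1,n]$, depends only on the signs at odd times. Draw $J=\lfloor n^{1/4}\rfloor$ independent uniform frequencies. For two of them, $\lambda$ and $\lambda'$,
$$\mathbb E|a(\lambda)|_2^2\ge cnB_n,\qquad\mathbb E|a(\lambda)|_2^4\le Cn^2B_n^2,\qquad\mathbb E\langle a(\lambda),a(\lambda')\rangle^2\le Cn^2B_n.$$
The second bound follows from Khintchine's inequality. For the third, use the orthogonality of the functions $\cos(j\lambda)\cos(j'\lambda')$. The sum $\sum_t(v_{t+j}+v_{t-j})(v_{t+j'}+v_{t-j'})$ has second moment $O(n)$ if $j\ne j'$ and $O(n^2)$ if $j=j'$.

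By the Paley–Zygmund inequality, with probability bounded away from zero, at least $cJ$ of the vectors have squared length at least $cnB_n$. Since $J^2/B_n\to0$, the inner products between the $J$ vectors are uniformly $o_p(nB_n)$. By Hoeffding's inequality, all entries are at most $C\sqrt{B_n\log n}$ with probability tending to one.

Talagrand's (1993) minoration states that if $N$ vectors have mutual distances at least $\alpha$ and entries bounded by $\beta$, then the expected maximum of the corresponding Rademacher sums is at least $c\min\{\alpha\sqrt{\log N},\alpha^2/\beta\}$. Conditionally on the odd signs and the frequencies, this gives the lower bound $c\sqrt{nB_n\log n}=cn\rho_n$. The Kahane–Khintchine and Paley–Zygmund inequalities turn it into a bound that holds with probability bounded away from zero. □
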